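\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}

\newcommand{\bt}{\trianglerighteq}
\newcommand{\sbt}{\triangleright}
\newcommand{\tp}{\mathrel{P}}
\newcommand{\tr}{\mathrel{R}}

\title{Desirable Rankings Have Few Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aryal, Morrill and Troyan rank colleges by requiring that whatever a student prefers to her seat in an efficient matching be placed above that seat. Their main theorem says that such rankings recover college quality in large random markets. We prove it in about a page by counting the pairs of colleges that a ranking puts in the wrong order. The proof uses only the inequalities of Jensen and Markov. It also gives a rate: with $n$ colleges and polynomially many students, the average error is $O(\sqrt{\log n/n})$. The original statement places no restriction on capacities, and it fails when many colleges hold exponentially small shares of the seats. We show that this is the only obstruction, so the short proof covers every sequence of capacities for which the theorem is true.
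\end{abstract}

\section{Introduction}

A student's preference list mixes two kinds of information: how good the colleges are, and how well they happen to suit her. Anyone who builds a ranking from such lists wants the first without the second.

\citet{AMT}, henceforth AMT, propose a way to separate them. They improve the observed matching until it is Pareto efficient, and then require that any college a student would still like to move to be ranked above the one she holds. They prove that, in a large random market, this requirement alone puts almost every college close to its true percentile.

In this paper, we give a short, self-contained proof of that result. We also determine how fast the convergence is guaranteed to be, and exactly which capacities it allows. The rest of the Introduction describes these points and their relation to earlier work.

\textbf{Convergence.} AMT's proof, the only earlier one we know, adapts a technique of \citet{Lee} and rests on a theorem of \citet{DKST} about bicliques in random bipartite graphs. It first shows, through three lemmas, that all ranking tiers are small. It then derives a limit for the distribution of percentiles, treats underranked and overranked colleges in two further biclique arguments, and combines these over a grid of quality levels.

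We replace these steps with one count. Call a pair of colleges an \emph{inversion} if the worse college is ranked at least as high as the better one. A student at the worse college must then have a low taste draw for the better one, an observation we take from AMT and Lee. Given the qualities, these draws are independent across inversions. A ranking with order $n^2$ substantial inversions therefore needs a coincidence of probability $e^{-\Omega(n^2)}$. With $m$ students, there are at most $(nm)^n$ ways to choose a ranking and one student for each college, so inversions are few. Finally, a college's rank is off by at most the number of inversions it belongs to. Ties count as inversions and need no separate treatment, so small tiers become a consequence instead of a prerequisite.\footnote{The tools are standard. The upper bound in the biclique theorem is itself a first-moment count; what changes here is that whole rankings are counted. Union bounds over orderings are familiar from noisy sorting \citep{BM}. Bounding an expected maximum by a sum of exponentials is a textbook device \citep{BLM}. The comparison of rank errors with inversions is the upper inequality of \citet{DG}, which we reprove with ties allowed.}

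\textbf{Capacities.} AMT state their theorem for arbitrary capacities. However, the biclique theorem they quote has $n$ nodes on each side, while a market may have far more students than colleges. This matters: in an exponentially large population, even very rare tastes occur, and the unrestricted statement is false. We prove the theorem whenever all but a vanishing fraction of colleges hold a share $e^{-o(n)}$ of the seats (Theorem~\ref{thm:correct}). This includes bounded capacities, equal capacities of any size, and every sequence with $\log m=o(n)$. For all other sequences of capacities, we construct a counterexample (Theorem~\ref{thm:sharp}).

\textbf{Additional results.} The same count gives AMT's theorem on small tiers in two lines. For completeness, we also include a brief proof of their characterization of desirable rankings. Related large-market results concern payoffs or partners rather than rankings. \citet{CT} show that Pareto efficient mechanisms approach the utilitarian bound, \citet{AC} bound utility losses in stable matchings, and \citet{Wang} proves that stable matchings are nearly assortative under Mallows preferences. None of the results cited in this Introduction is used in our proofs.

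\section{Definitions}\label{sec:definitions}

The model is that of AMT. A set $I$ of $m$ \textbf{students} is to be placed in a set $C$ of $n$ \textbf{colleges}. College $c$ has $q_c\geq1$ seats, and $\sum_c q_c=m$. Student $i$ has a strict preference $P_i$ over $C$, with weak version $R_i$. A \textbf{matching} $\mu$ gives each student $i$ a college $\mu(i)$ and respects capacities, so it fills every seat. It is \textbf{Pareto efficient} if no other matching helps some student while hurting none.

A \textbf{ranking} is a complete and transitive relation $\bt$ on $C$, with strict part $\sbt$. Its indifference classes are its \textbf{tiers}. A ranking is determined by the tier number of each college, so there are at most $n^n$ rankings.

\section{Axioms}\label{sec:axioms}

Start from an initial matching $\mu$. A \textbf{shadow matching} of $\mu$ is a Pareto efficient matching $\mu^*$ with $\mu^*(i)\tr_i\mu(i)$ for every $i$. Student $i$ \textbf{desires} $c$ if $c\tp_i\mu^*(i)$. The \textbf{desirability graph} has an arrow $c\to d$ when some student whom $\mu^*$ places at $c$ desires $d$. In terms of this graph, AMT's two axioms read as follows.

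\begin{axiom}[Axiom of desire, AoD]
If $c\to d$, then $d\sbt c$.
\end{axiom}

\begin{axiom}[Justification]
Every college is the endpoint of a directed path that starts in the bottom tier and climbs exactly one tier with each arrow.\footnote{A path may consist of a single college.}
\end{axiom}

A ranking \textbf{satisfies AoD} if the first axiom holds for some shadow matching. It is \textbf{desirable} if both hold for the same shadow matching.

\section{Computing Desirable Rankings}\label{sec:computing}

AMT's algorithm, Iterated Removal of Underdemanded Schools (IRUS), builds tiers from the bottom. In each round, the remaining colleges that receive no arrow from a remaining college form the next tier and are deleted.

\begin{theorem}[AMT, Theorem 1]\label{thm:irus}
For each shadow matching, exactly one ranking is desirable with respect to it, and IRUS computes that ranking.
\end{theorem}

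The tier of a college is simply the length of the longest path that ends there. This is the familiar layering of an acyclic graph \citep{Mirsky}, and the idea is the same as in AMT's proof. The next section does not depend on it.

\section{Convergence}\label{sec:convergence}

\subsection{The Axiom of Desire Recovers Quality}\label{sec:correct}

Fix $\alpha\in(0,1)$. Preferences are generated by the utilities
\[
U_{i,c}=\alpha\theta_c+(1-\alpha)\eta_{i,c},
\]
where the \textbf{qualities} $\theta_c$ and the \textbf{tastes} $\eta_{i,c}$ are independent and uniform on $[0,1]$. We ignore the null event that two qualities or two utilities coincide. Capacities are not random, but may vary with $n$. The initial matching, the shadow matching and the ranking may depend on the draws in any measurable way.

The \textbf{percentile} of college $c$ is $\rho(c)=|\{d:c\sbt d\}|/n$. College $c$ is \textbf{$\epsilon$-correct} if $|\rho(c)-\theta_c|<\epsilon$, and $C^\rho(\epsilon)$ is the set of such colleges. Capacities enter only through
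\[
h_n=\frac{\log n}{n}+\frac1n\sum_{c\in C}\min\left\{1,\ \frac1n\log\frac{m}{q_c}\right\}.
\]
We always have $h_n\leq\log(nm)/n$, and equal capacities give $h_n\leq 2\log n/n$. In general, $h_n\to0$ if and only if, for every $\gamma>0$, the fraction of colleges with $q_c\leq e^{-\gamma n}m$ tends to zero.

\begin{theorem}[Correct rankings]\label{thm:correct}
If $n\geq3$ and $\bt$ satisfies AoD, then
\[
E\left(\frac1n\sum_{c\in C}|\rho(c)-\theta_c|\right)\leq5\sqrt{\frac{h_n}{\alpha}}.
\]
Consequently, if $h_n\to0$, then for every $\epsilon>0$,
\[
\lim_{n\to\infty}E\left(\frac{|C^\rho(\epsilon)|}{n}\right)=1.
\]
\end{theorem}

The limit is the conclusion of AMT's Theorem 2. Since the bound holds however the ranking is selected, it applies to every IRUS ranking, and also to the worst AoD ranking in each realized market.

\subsubsection*{Overview of the proofs}

The complete argument is in Appendix~\ref{app:correct}. Give each inversion a weight equal to $\alpha$ times its quality gap, and let $W$ be the total weight. Fix a ranking of weight $W$ and one student for each college. These students are consistent with AoD with probability at most $e^{-W}$. If we score each consistent configuration by $e^{W}$, the expected total score is thus at most the number of configurations. Taking logarithms gives $E(W)\leq n^2h_n$.

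Few pairs of colleges have a tiny quality gap, so a small total weight means few inversions. Few inversions, in turn, mean small rank errors. As every tied pair is an inversion, we also obtain AMT's Theorem 3.

\begin{theorem}[Small tiers]\label{thm:tiers}
If $h_n\to0$ and $\bt$ satisfies AoD, then the fraction of colleges in the largest tier converges to zero in probability.
\end{theorem}

\subsection{The Condition on Capacities Is Necessary}\label{sec:sharp}

The next result shows that no proof can remove the hypothesis $h_n\to0$.

\begin{theorem}[Necessity]\label{thm:sharp}
Fix any sequence of capacities for which $h_n$ does not tend to zero. There are $\epsilon>0$ and initial matchings such that every choice of rankings satisfying AoD has
\[
\liminf_{n\to\infty}E\left(\frac{|C^\rho(\epsilon)|}{n}\right)<1.
\]
\end{theorem}

If a college is tiny relative to the population, it can be filled entirely with students of one very unusual taste. Doing this at many colleges forces a group of worse colleges above a group of better ones. The initial matchings in the proof depend on preferences, as those produced by an admissions process do. The appendix also shows that the unrestricted statement fails for initial matchings fixed in advance.

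\section{Conclusion}

The axiom of desire recovers quality because each substantial inversion requires an independent coincidence, and there are too few ways to choose a ranking and its students to supply many of them. This one comparison gives convergence, a rate and small tiers, under exactly the condition on capacities that convergence requires. It uses little of the model's structure: remarks in the appendix extend it to nonlinear utilities and to markets with too many or too few seats.

\appendix

\section{Proofs}

\subsection{Proofs for Section \ref{sec:computing}}

\noindent\textbf{Proof of Theorem \ref{thm:irus}.}
The desirability graph is acyclic, since trading along a cycle would be a Pareto improvement. Let $\ell(c)$ be the largest number of colleges on a directed path ending at $c$. By induction on $k$, round $k$ of IRUS deletes exactly the colleges with $\ell(c)=k$.

The function $\ell$ strictly increases along arrows, and the $j$th college on a longest path to $c$ has $\ell=j$. So ranking by $\ell$ satisfies both axioms. Conversely, take a desirable ranking and let $t(c)$ be the tier of $c$, counted from the bottom. AoD gives $t(c)\geq\ell(c)$, and justification gives $t(c)\leq\ell(c)$. \hfill$\square$

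\subsection{Proofs for Section \ref{sec:correct}}\label{app:correct}

An \textbf{inversion} of a ranking $\bt$ is a pair $(c,d)$ with $c\bt d$ and $\theta_c<\theta_d$. Its \textbf{weight} is $\alpha(\theta_d-\theta_c)$. Let
\[
w_c(\bt)=\sum_{d:\ c\bt d,\ \theta_c<\theta_d}\alpha(\theta_d-\theta_c),
\qquad W=\sum_{c\in C}w_c(\bt),
\]
and note that $w_c(\bt)\leq n$.

\begin{lemma}\label{lem:weight}
If $\bt$ satisfies AoD, then $E(W)\leq n^2h_n$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:weight}.}
Condition on the qualities. For any fixed ranking $\bt'$, say that student $i$ \textbf{fits} $c$ under $\bt'$ if $c\tr_i d$ whenever $c\bt' d$. Since $\eta_{i,c}\leq1$, this requires
\[
1-\eta_{i,d}\ \geq\ (1-\alpha)(1-\eta_{i,d})\ \geq\ \alpha(\theta_d-\theta_c)
\]
for every inversion $(c,d)$ of $\bt'$. The $\eta_{i,d}$ are independent and uniform, and $1-x\leq e^{-x}$, so
\begin{equation}\label{eq:fit}
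\Pr(i\text{ fits }c\text{ under }\bt')\leq e^{-w_c(\bt')}.
\end{equation}

Let $S=\{c:\log(m/q_c)\leq n\}$, which is all of $C$ unless $m>e^n$. Define
\[
Z=\sum_{\bt'}\ \sum_{(i_c)_{c\in S}}\ \prod_{c\in S}e^{w_c(\bt')}\,\mathbf 1\{i_c\text{ fits }c\text{ under }\bt'\},
\]
where the sums run over all rankings and all lists of distinct students indexed by $S$. Distinct students have independent tastes, so by \eqref{eq:fit} each product has expectation at most $1$. Hence $E(Z)\leq n^nm^{|S|}$.

By AoD, all $q_c$ students whom $\mu^*$ places at $c$ fit $c$ under $\bt$. Choosing one of them for each $c\in S$, in every possible way, shows that
\[
Z\geq\prod_{c\in S}q_c\,e^{w_c(\bt)}.
\]
Take logarithms and apply Jensen's inequality:
\[
E\Big(\sum_{c\in S}w_c(\bt)\Big)\leq\log E(Z)-\sum_{c\in S}\log q_c\leq n\log n+\sum_{c\in S}\log\frac m{q_c}.
\]
Adding $w_c(\bt)\leq n$ for each $c\notin S$ turns the right side into $n^2h_n$. This bound does not depend on the qualities, so it also holds unconditionally. \hfill$\square$

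\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:correct}.}
Let $J$ be the number of inversions of $\bt$, and put $\delta=\sqrt{h_n/\alpha}$. In expectation, at most $\delta n^2$ pairs $(c,d)$ have $0<\theta_d-\theta_c\leq\delta$. Any other inversion has weight at least $\alpha\delta$. By Lemma~\ref{lem:weight},
\begin{equation}\label{eq:inversions}
E(J)\leq\delta n^2+\frac{E(W)}{\alpha\delta}\leq2\delta n^2.
\end{equation}

Let $r(c)=|\{d:\theta_d<\theta_c\}|/n$. If $d$ is counted in $\rho(c)$ but not in $r(c)$, then $(c,d)$ is an inversion. If $d$ is counted in $r(c)$ but not in $\rho(c)$, then $(d,c)$ is an inversion. Each inversion involves two colleges, so
\begin{equation}\label{eq:footrule}
\frac1n\sum_{c\in C}|\rho(c)-r(c)|\leq\frac{2J}{n^2}.
\end{equation}

Given $\theta_c$, the count $nr(c)$ is binomial with parameters $n-1$ and $\theta_c$. Thus
\[
E\big((r(c)-\theta_c)^2\mid\theta_c\big)=\frac{(n-1)\theta_c(1-\theta_c)+\theta_c^2}{n^2}\leq\frac1n,
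\]
and so $E|r(c)-\theta_c|\leq n^{-1/2}\leq\delta$, using $\log n\geq1$. Together with \eqref{eq:inversions} and \eqref{eq:footrule}, this bounds the expected average error by $4\delta+\delta$. By Markov's inequality, the expected fraction of colleges outside $C^\rho(\epsilon)$ is at most $5\delta/\epsilon$, which tends to zero if $h_n$ does. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:tiers}.}
A tier of $k$ colleges contains $k(k-1)/2$ inversions. For the largest tier, \eqref{eq:inversions} therefore gives $E\big((k-1)^2/n^2\big)\leq4\sqrt{h_n/\alpha}\to0$. \hfill$\square$

\bigskip
\noindent\textbf{Remark (nonlinear utilities).}
Let $U_{i,c}=U(\theta_c,\eta_{i,c})$, where $U$ is continuous on $[0,1]^2$ and strictly increasing in each argument. Give the inversion $(c,d)$ the weight $\Pr\big(U(\theta_d,\eta)>U(\theta_c,1)\big)$, with $\eta$ uniform. Then \eqref{eq:fit} and Lemma~\ref{lem:weight} hold as before. By compactness, for each $\delta>0$ the weight is at least some $\kappa(\delta)>0$ whenever $\theta_d-\theta_c\geq\delta$. So $E(J)/n^2\leq\delta+h_n/\kappa(\delta)$. Letting $n\to\infty$ and then $\delta\to0$ gives the limits in Theorems~\ref{thm:correct} and~\ref{thm:tiers}.

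\bigskip
\noindent\textbf{Remark (unbalanced markets).}
Suppose that seats may stay empty or students may stay unmatched. In the definitions of $S$ and $h_n$, replace $q_c$ by the enrollment of $c$ under $\mu^*$, reading $\log(m/0)$ as $\infty$. Since $S$ is now random, let $Z$ also sum over all $2^n$ possible sets $S$, multiplying the terms for $S$ by $m^{-|S|}$. Then $E(Z)\leq(2n)^n$, and the same steps prove Lemma~\ref{lem:weight} and Theorems~\ref{thm:correct} and~\ref{thm:tiers} with $E(h_n)+(\log2)/n$ in place of $h_n$.

\subsection{Proofs for Section \ref{sec:sharp}}

\noindent\textbf{Proof of Theorem \ref{thm:sharp}.}
There is $\gamma\in(0,1)$ such that, for infinitely many $n$, the set $T=\{c:q_c\leq e^{-\gamma n}m\}$ has at least $\gamma n$ members. Restrict attention to these $n$. Choose $\beta\in(0,(1-\alpha)/2)$ so small that
\[
\beta^\beta p\geq e^{-\gamma/2},\qquad\text{where }p=1-\frac{2\beta}{1-\alpha}.
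\]
Define
\[
L=\{c\in T:1-\beta\leq\theta_c\leq1-2\beta/3\},\qquad H=\{c\in T:\theta_c\geq1-\beta/3\}.
\]
By Chebyshev's inequality, with probability tending to one, $|L|$ and $|H|$ both lie between $\beta\gamma n/4$ and $\beta n-1$. Condition on qualities for which this is so.

Call a utility \emph{high} if it exceeds $1-\beta$, \emph{low} if it is below $1-2\beta$, and \emph{middling} otherwise. Each $U_{i,c}$ is uniform on $[\alpha\theta_c,\alpha\theta_c+1-\alpha]$, so it is low with probability at least $p$. If $\theta_c\geq1-\beta$, it is high with probability at least $\beta$, and middling with probability at least $\beta$. Define mutually exclusive types of students as follows.
\begin{itemize}
\item For $c\in L$, a student has type $c$ if her utility is high for $c$ and low for every other college.
\item For $c\in H$, she has type $c$ if her utility is high for all of $L$, middling for $c$, and low for every other college.
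\end{itemize}
Each type has probability at least $\beta^{|L|+1}p^n\geq e^{-\gamma n/2}$. The number of students of type $c$ is therefore binomial with mean at least $q_ce^{\gamma n/2}$. For large $n$, Chebyshev's inequality shows that it falls below $q_c$ with probability at most $4e^{-\gamma n/2}$. So, with probability tending to one, there is an initial matching that fills every $c\in L\cup H$ with students of type $c$. Use such a matching whenever one exists.

In any shadow matching, the students in $L$ stay where they are, since they hold their first choices. The students in $H$ could improve only by entering $L$, which is full, so they stay as well. They desire all of $L$. Hence AoD ranks every $c\in L$ above every $d\in H$.

Take $\epsilon=\beta/6$. If some $c\in L$ is $\epsilon$-correct, then for every $d\in H$,
\[
\rho(d)<\rho(c)<\theta_c+\epsilon\leq\theta_d-\epsilon.
\]
So either no college in $L$ or no college in $H$ is $\epsilon$-correct. It follows that $\liminf E(|C^\rho(\epsilon)|/n)\leq1-\beta\gamma/4$. \hfill$\square$

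\bigskip
\noindent\textbf{Remark (initial matchings fixed in advance).}
Let one college $b$ have $3^n$ seats and every other college one seat, and let $\mu$ be any nonrandom matching. Take $\gamma=1/2$ and $T=C\setminus\{b\}$ in the proof above. Condition also on $\theta_b\geq1-\beta$, which has probability $\beta$.

The occupant of each $c\in T$ prefers $b$ to $c$ with probability at least $\beta p\geq\beta/2$, independently across colleges. Delete from $L$ and $H$ the colleges whose occupants do not. With probability tending to one, each set keeps at least $\beta^2\gamma n/10$ members. The tastes of the students at $b$ are independent of these deletions. The count above therefore finds among them, with probability tending to one, a student of each type defined by the reduced sets.

For each $c\in L\cup H$, swap a student of type $c$ with the occupant of $c$. Both gain, so any shadow matching of the result is a shadow matching of $\mu$. As before, AoD with respect to it puts $L$ above $H$. Thus, with probability at least $\beta-o(1)$, its IRUS ranking has at least $\beta^2\gamma n/10$ colleges that are not $\beta/6$-correct.

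\end{document}
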